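\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Qp}{\mathbb{Q}^{+}}
\newcommand{\II}{\mathbb{I}}

\begin{document}

\title{Hjorth Analysis of Analytic Equivalence Relations with Polish Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
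C\'uth, Doucha and Kurka studied CTR orbit pseudometrics, which are obtained from a Polish group action and an invariant complete analytic metric refining the topology. They proved that $E_1$ is not Borel reducible to the relation of distance zero, and left open whether that relation is reducible to an orbit equivalence relation.

We prove that it always is, even when the metric is not Borel. This follows from a criterion that mentions no group: an analytic equivalence relation whose classes carry separable metrics, analytic and Polish in a uniform way, is Borel reducible to an orbit equivalence relation. The proof extends Hjorth's Scott analysis, with its invariant rank and its Nadel bound, to these relations. It then encodes the whole analysis of a class in a single orbit.
\end{abstract}

\maketitle

\section{Introduction}

Scott's analysis of countable models has a counterpart for every Polish group action. It was found by Hjorth and developed by Drucker \cite{Dr}. The orbit equivalence relation is approximated in $\omega_1$ Borel steps, and a rank tells when the approximations have converged on a given orbit. The rank is constant on orbits, and its value at $x$ is at most $\omega_1^x$. In this paper we use that scheme in the opposite direction. We build such an analysis for equivalence relations that are not given by an action, and we use it to produce an action.

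The motivating examples come from metric geometry and functional analysis, where isomorphism is often replaced by distance zero. C\'uth, Doucha and Kurka \cite{CDK1} proposed the following framework for them. Throughout, metrics may take the value $\infty$.

\begin{defn}\label{def:ctr}
Let a Polish group $G$ act continuously on a Polish space $X$. Let $\partial$ be a complete $G$-invariant metric on $X$ whose topology refines that of $X$, and such that all the sets $\{(x,y):\partial(x,y)<q\}$ are analytic. Then
\[
\rho(x,y)=\inf_{g\in G}\partial(g\cdot x,y)
\]
is called a \emph{CTR orbit pseudometric}. We write $E_\rho$ for the relation $\rho(x,y)=0$.
\end{defn}

When $\partial$ is discrete, $E_\rho$ is the orbit equivalence relation. In general the $E_\rho$-class of $x$ is the $\partial$-closure of its orbit. It is shown in \cite{CDK1} that $E_1$ is never Borel reducible to $E_\rho$, which extends the theorem of Kechris and Louveau \cite{KL} for orbit equivalence relations. Whether the relations given by such pseudometrics can actually be reduced to orbit equivalence relations is left there as a main open problem. The question goes back to Ben Yaacov, Doucha, Nies and Tsankov \cite[Question 8.6]{BDNT}, who asked it for the Gromov--Hausdorff distance and showed that in that case the classes are Borel. Kurka \cite{Ku} later reduced $E_\rho$ to the Gromov--Hausdorff relation when $\partial$ is a supremum of continuous pseudometrics. We settle the problem for the whole class.

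\begin{thm}\label{thm:ctr}
For every CTR orbit pseudometric $\rho$, the relation $E_\rho$ is Borel reducible to an orbit equivalence relation.
\end{thm}

The group has only a small role in the proof. What matters is that the classes are Polish spaces in a uniform way, in the following sense. The set $\Qp$ of positive rationals is always given the discrete topology.

\begin{defn}\label{def:metr}
Let $E$ be an equivalence relation on a Polish space $X$. A \emph{Polish metrization} of $E$ is a metric $d:X\times X\to[0,\infty]$ such that $E=\{(x,y):d(x,y)<\infty\}$ and:
\begin{enumerate}
\item For every $q\in\Qp$, the set $\{(x,y):d(x,y)<q\}$ is analytic.
\item The topology of $d$ refines the topology of $X$.
\item There are Borel maps $u_n:X\to X$ such that $\{u_n(x):n\in\omega\}$ is a $d$-dense subset of $[x]_E$ for every $x$.
\item There are a Polish space $S$ of \emph{states}, continuous maps $c:S\to X$ (the \emph{center}) and $\rad:S\to\Qp$ (the \emph{radius}), and an analytic relation $\rhd$ on $S$, such that:
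\begin{enumerate}
\item every point of $X$ is the center of states of arbitrarily small radius;
\item if $d(c(\sigma),y)<\rad(\sigma)$, then there are states $\sigma'$ of arbitrarily small radius with $\sigma\rhd\sigma'$ and $c(\sigma')=y$;
\item if $\sigma_0\rhd\sigma_1\rhd\cdots$, then the sequence $c(\sigma_n)$ converges in $d$.
\end{enumerate}
\end{enumerate}
\end{defn}

Clause (4) asks for an analytic winning strategy in the strong Choquet game. It is automatic when $d$ is complete: take $S=X\times\Qp$, and let $(x,q)\rhd(x',q')$ if $d(x,x')<q$ and $q'\le q/2$. Our main result is:

\begin{thm}\label{thm:main}
Every equivalence relation with a Polish metrization is Borel reducible to an orbit equivalence relation. Conversely, every orbit equivalence relation has a Polish metrization.
\end{thm}

Thus the relations classifiable by Polish group actions are exactly those reducible to a relation with a Polish metrization. The closest earlier results are due to Chen. He showed that the orbit relations of open Polish groupoids \cite{Ch1}, and Borel equivalence relations with a suitable uniformly Borel family of Polish topologies on their classes \cite{Ch2}, are Borel bireducible with orbit equivalence relations. In Theorem \ref{thm:main} neither $E$ nor $d$ needs to be Borel, and no groupoid is given.

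There are two difficulties. First, the analyses of \cite{Dr} and \cite{BDNT} start from Borel data and end when one more step changes nothing. An analytic metric offers no such starting point and no such test. Second, a Borel map cannot run a transfinite analysis to its end, since the length at $x$ may be $\omega_1^x$, and an equivalent point $y$ may have $\omega_1^y>\omega_1^x$. The reduction must give the same answer at both points.

Section 3 deals with the second difficulty. It turns the stages of an inductive definition into trees whose isomorphism types remember a stage and a prescribed admissible ordinal, and nothing else. Section 4 deals with the first, and proves:

\begin{thm}\label{thm:analysis-intro}
Let $d$ be a Polish metrization of $E$. There are Borel functions $r_\alpha\le d$, for $\alpha<\omega_1$, which satisfy the triangle inequality and increase with $\alpha$, and there is an $E$-invariant rank $\lambda:X\to\omega_1$, such that $d=\sup_{\alpha<\lambda(x)}r_\alpha$ on $[x]_E$. Moreover, there is a real $\zeta$ such that $\lambda(x)\le\omega_1^{x\oplus\zeta}$ for all $x$.
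\end{thm}

In Section 5 we replace a class by its compact space of Lipschitz functions, use the trees to record how that space grows along the analysis, and obtain the reduction. Section 6 returns to orbit pseudometrics. It also shows that Theorem \ref{thm:main} fails if clause (4) is replaced by the requirement that each class be Polish.

\subsection{Sources of the ideas}
The plan of the analysis, with Borel approximations, an invariant rank and a Nadel bound, is that of \cite{Dr}. Real-valued approximations appear in \cite{BDNT}, and the functions $r_\alpha$ are a metric form of Burgess' approximations to an analytic equivalence relation \cite{Bu}. Trees determined by their ranks were used in \cite{CKM,FFH}. That the least value of $\omega_1^x$ on an orbit is attained generically goes back to Sami \cite{Sa}. Marking a closed set by isolated points that accumulate on it is a device used by Zielinski \cite{Zi}, and the use of the Hilbert cube to turn homeomorphism of compacta into an orbit equivalence relation is due to Kechris and Solecki (see \cite{Zi}).

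\section{Preliminaries}

We use \cite{Ke} for classical and \cite{Mo} for effective descriptive set theory.

\subsection{Orbit Equivalence Relations and Hjorth Analysis}

An \emph{orbit equivalence relation} is one induced by a continuous action of a Polish group on a Polish space. Borel actions give the same relations up to Borel isomorphism, all orbits are Borel, and there is a universal orbit equivalence relation under Borel reducibility \cite{BK}.

The following theorem is our model. We will apply it only in Example \ref{ex:sharp}.

\begin{thm}[Hjorth, Drucker {\cite[Sections 3, 4 and 6]{Dr}}]\label{thm:drucker}
Let $Y$ be a Polish $G$-space. There are Borel equivalence relations $\equiv_\alpha$, defined by an arithmetical transfinite recursion over the basic open sets of $G$, and a $G$-invariant rank $\delta$, such that for every $y\in Y$ there is $m\in\omega$ with
\[
G\cdot y=\{y':y'\equiv_{\delta(y)+m}y\}.
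\]
Moreover $\delta(y)\le\omega_1^{y_G}$, where the real $y_G$ records which basic open subsets of $Y$ meet $V\cdot y$, for each basic open $V\subseteq G$.
\end{thm}

\subsection{Ranks and Computable Ordinals}

For a binary relation $\prec$ on a countable set, put $\rk(i)=\sup\{\rk(j)+1:j\prec i\}$, with $\rk(i)=\infty$ if an infinite descending sequence starts at $i$. Every ordinal is less than $\infty$. For a real $w$, the least ordinal not computable in $w$ is denoted by $\omega_1^w$. It is closed under ordinal addition and multiplication.

\begin{fact}\label{fact:eff}
Let $w$ be a real.
\begin{enumerate}
\item An ordinal is less than $\omega_1^w$ if and only if it is the rank of a point in some relation on $\omega$ that is computably enumerable in $w$. If $z\in\Delta^1_1(w)$, then $\omega_1^z\le\omega_1^w$.
\item Let $X$ be recursively presented in $w$, let $x\mapsto{\prec_x}$ be a $\Delta^1_1(w)$ family of relations on $\omega$, and let $i\in\omega$. For $\beta<\omega_1^w$, the set $\{x:\rk_x(i)\le\beta\}$ is $\Delta^1_1(w)$. Every $\Sigma^1_1(w)$ subset of $\{x:\rk_x(i)<\infty\}$ is contained in such a set.
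\end{enumerate}
\end{fact}

Given a real $\zeta$, we call an ordinal \emph{admissible} if it equals $\omega_1^w$ for some $w\ge_T\zeta$. The least admissible ordinal that is at least $\alpha$ is denoted by $\alpha^*$. If $\lambda$ is admissible, then $\omega\cdot\lambda=\lambda$.

\subsection{Two Facts from Topology}

In the \emph{strong Choquet game}, player I plays open sets $U_n$ with points $y_n\in U_n$, and player II answers with open sets $V_n$, so that $y_n\in V_n\subseteq U_n$ and $U_{n+1}\subseteq V_n$. Player II wins if $\bigcap U_n\ne\emptyset$.

\begin{fact}[Choquet, see {\cite[8.17]{Ke}}]\label{fact:choquet}
If II has a winning strategy in the strong Choquet game on a separable metric space, then the space is a $G_\delta$ subset of its completion.
\end{fact}

Let $\II=[0,1]^\omega\times[0,1]$ be the Hilbert cube. We identify $[0,1]^\omega$ with the face $[0,1]^\omega\times\{0\}$. Closed subsets of a face are $Z$-sets, so the homeomorphism extension theorem for $Z$-sets gives:

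\begin{fact}[see \cite{Cha}]\label{fact:zset}
Every homeomorphism between two closed subsets of $[0,1]^\omega$ extends to a homeomorphism of $\II$.
\end{fact}

\section{Games and Their Trees}

All our inductive definitions will be presented as games between two players, Spoiler and Duplicator.

\begin{defn}
A \emph{game} $R$ consists of a countable set $P$ of \emph{positions}, a nonempty countable set $M$ of \emph{moves} for Spoiler, and a set $R(p,m)\subseteq P$ of \emph{replies} for Duplicator, for each $p\in P$ and $m\in M$. The \emph{stage} $|p|$ is defined by recursion:
\[
|p|\le\alpha\iff\text{there is }m\text{ such that }|p'|<\alpha\text{ for all }p'\in R(p,m).
\]
If there is no such $\alpha$, then $|p|=\infty$.
\end{defn}

If no position has stage $\alpha$, then none has a larger ordinal stage. So the ordinal stages form a countable ordinal $\|R\|$, the \emph{height} of $R$. The positions of stage $\infty$ form the largest set $Y$ such that every move at a position in $Y$ has a reply in $Y$.

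A move with $R(p,m)=\{p\}$ is a \emph{pass}. Passes do not affect stages, so in describing a game we list only the other moves. A binary relation is a game with a single move, whose replies are the predecessors, and then the stage is the rank. We identify a game with a subset of $P\times M\times P$, hence with a real. In a \emph{Borel family} of games, $P$ and $M$ are fixed and this subset depends on a parameter in a Borel way.

Call a relation of height $\theta$ a \emph{clock} if every point $i$ has predecessors of every rank less than $\min(\rk(i),\theta)$.

\begin{lem}\label{lem:clock}
For every game $R$ there is a clock of height $\omega\cdot\|R\|$, uniformly computable from $R$, with distinguished points $\langle p,n\rangle$ for $p\in P$ and $n\in\mathbb Z$, such that
\[
\{\rk\langle p,n\rangle:n\in\mathbb Z\}=
\begin{cases}
\{\omega\cdot|p|+j:j<\omega\}&\text{if }|p|<\infty,\\
\{\infty\}&\text{otherwise.}
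\end{cases}
\]
In particular, $\|R\|\le\omega_1^R$.
\end{lem}

\begin{proof}
List the moves as $m_0,m_1,\dots$, each infinitely often. The points of the clock are the nonempty finite subsets of $P\times\mathbb Z$, and $\langle p,n\rangle=\{(p,n)\}$. Put $F'\prec F$ if for every $(p,n)\in F$:
\begin{itemize}
\item $(p,n+1)\in F'$;
\item if $n\ge0$, then $F'$ contains a pair $(p',n')$ with $p'\in R(p,m_n)$.
\end{itemize}

Suppose that $|p|<\infty$. Call $n\ge0$ \emph{good} for $p$ if all replies to $m_n$ have stage less than $|p|$. Let $j(p,n)$ be the least $j\ge0$ such that $n+j$ is good, and put $v(p,n)=\omega\cdot|p|+j(p,n)$. As $n$ varies, $j(p,n)$ takes every value in $\omega$. If $|p|=\infty$, put $v(p,n)=\infty$. The ordinal values of $v$ are exactly the ordinals below $\theta=\omega\cdot\|R\|$. Let $v(F)$ be the minimum of $v$ on $F$. We show that $v$ is the rank function and that $\prec$ is a clock.

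First let $v(F)<\infty$ be attained at $(p,n)$, and let $F'\prec F$. If $j(p,n)>0$, then $v(p,n+1)<v(p,n)$. If $j(p,n)=0$, then $F'$ contains a pair $(p',n')$ with $|p'|<|p|$. In both cases $v(F')<v(F)$.

Next let $\gamma=\omega\cdot\beta+k$ be less than $\min(v(F),\theta)$. We build $F'\prec F$ with $v(F')=\gamma$. Let $(p,n)\in F$. Then $v(p,n+1)\ge\gamma$, because either $v(p,n+1)+1=v(p,n)$ or $v(p,n+1)\ge v(p,n)$. If $n\ge0$, there is $p'\in R(p,m_n)$ with $|p'|\ge\beta$. This is clear if $\beta<|p|$, and if $\beta=|p|$, then $j(p,n)>k$, so $n$ is not good. Now $v(p',-k)\ge\gamma$. Let $F'$ consist of all these pairs, together with one more pair of value exactly $\gamma$.

Finally, if $v(F)=\infty$, we can choose all the replies of stage $\infty$ and obtain $F'\prec F$ with $v(F')=\infty$. It follows that $v=\rk$. The last assertion follows from Fact \ref{fact:eff}(1).
\end{proof}

We regard a countably infinite tree as a structure whose one relation is ``is a child of'', and code it by a point of $2^{\omega\times\omega}$.

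\begin{lem}\label{lem:tree}
For every game $R$ and position $p$ there is an infinite tree $T(R,p)$, uniformly computable from $R$, whose isomorphism type depends only on $|p|$ and $\|R\|$, and determines $|p|$. If $|p|=\infty$, then $T(R,p)$ has nodes of every rank below $\omega\cdot\|R\|$.
\end{lem}

\begin{proof}
For a point $i$ of the clock of Lemma \ref{lem:clock}, let $U(i)$ be the tree of finite sequences $(i_1,k_1),\dots,(i_r,k_r)$ with $i\succ i_1\succ\dots\succ i_r$ and $k_1,\dots,k_r\in\omega$. The rank of a node is the rank of its last point, and the root has rank $\rk(i)$.

A node of rank $\gamma<\infty$ has infinitely many children of each rank below $\gamma$, and no others. A node of rank $\infty$ has infinitely many children of rank $\infty$ and of each rank below $\omega\cdot\|R\|$, and no others. Matching children of equal rank, level by level, shows that the isomorphism type of $U(i)$ depends only on $\rk(i)$ and $\|R\|$.

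Let $T(R,p)$ have a root whose children are the roots of infinitely many copies of $U(\langle p,n\rangle)$, for each $n\in\mathbb Z$. The set of ranks of these children determines $|p|$ and is determined by it.
\end{proof}

Stages below an admissible ordinal have a description that does not mention the game:

\begin{lem}\label{lem:bound}
Let $X$ be recursively presented in $w$, let $(R_x)_{x\in X}$ be a $\Delta^1_1(w)$ family of games, and let $p$ be a position. Then $|p|_x<\omega_1^w$ if and only if $x$ belongs to a $\Sigma^1_1(w)$ subset of $\{y:|p|_y<\infty\}$.
\end{lem}

\begin{proof}
Apply Fact \ref{fact:eff}(2) to the point $\langle p,0\rangle$ of the clock of $R_x$. Its rank is less than $\omega_1^w$ exactly when $|p|_x$ is.
\end{proof}

The height of a game can be rounded up to an admissible ordinal in a Borel way. The proof is a computation with Vaught transforms for the logic action. Fix a real $\zeta$.

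\begin{lem}\label{lem:round}
There is a Borel map $R\mapsto R^*$ from games to games such that $\|R^*\|=\|R\|^*$.
\end{lem}

\begin{proof}
Add to $R$ a position $p_\infty$ at which every move is a pass. Let $z\in2^{\omega\times\omega}$ be the code of $T(R,p_\infty)$. For $g\in S_\infty$ put $z^g(m,n)=z(g(m),g(n))$, and let
\[
\mu=\min\{\omega_1^{z^g\oplus\zeta}:g\in S_\infty\}.
\]

We first check that $\mu=\|R\|^*$. The ordinal $\mu$ is admissible. Every $z^g$ has nodes of all ranks below $\|R\|$, so $\|R\|\le\mu$. Conversely, suppose that $w\ge_T\zeta$ and $\|R\|\le\omega_1^w$. Then some game arithmetical in $w$ has height $\|R\|$. If $\|R\|<\omega_1^w$, use a well-ordering computable in $w$, and otherwise use the disjoint union of all relations computably enumerable in $w$. By Lemma \ref{lem:tree}, $z$ has an isomorphic copy arithmetical in $w$. So $\mu\le\omega_1^w$.

We now define a game $R^*$ of height $\mu$. Let $\prec_e^g$ be the $e$-th relation on $\omega$ computably enumerable in $z^g\oplus\zeta$, and let $\rk_e^g$ be its rank function. For a finite injective sequence $s$, let $[s]$ be the set of $g\in S_\infty$ extending $s$. Say that $s$ \emph{forces} $i\prec_ej$ if this pair is enumerated within $\operatorname{length}(s)$ steps, using only $\zeta$ and the part of $z^g$ determined by $s$.

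The positions of $R^*$ are the triples $(e,j,s)$. At $(e,j,s)$, Spoiler plays $s'\supseteq s$. Duplicator replies with any $(e,i,s'')$ such that $s''\supseteq s'$ and $s''$ forces $i\prec_ej$. We claim that
\begin{equation}\label{eq:vaught}
|(e,j,s)|\le\alpha\iff\{g\in[s]:\rk_e^g(j)\le\alpha\}\text{ is nonmeager}.
\end{equation}
The proof is by induction on $\alpha$. If the set is nonmeager, it is comeager in some $[s']$ with $s'\supseteq s$. For any reply $(e,i,s'')$ to $s'$, comeager many $g\in[s'']$ have $\rk_e^g(i)<\alpha$. So nonmeager many have $\rk_e^g(i)\le\beta$ for a single $\beta<\alpha$, and the reply has stage less than $\alpha$.

Conversely, suppose that all replies to $s'$ have stage less than $\alpha$. For each $i$, the Borel set of $g\in[s']$ with $i\prec_e^gj$ and $\rk_e^g(i)\ge\alpha$ is meager. Otherwise it would be comeager in some $[s'']$ with $s''\supseteq s'$ forcing $i\prec_ej$, against the induction hypothesis. Hence $\rk_e^g(j)\le\alpha$ for comeager many $g\in[s']$. This proves \eqref{eq:vaught}.

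By \eqref{eq:vaught}, $\alpha<\|R^*\|$ if and only if for some $e$ and $j$ the set $\{g:\rk_e^g(j)=\alpha\}$ is nonmeager. This condition does not change when $z$ is replaced by $z^h$. Since $R^*$ is computable from $z\oplus\zeta$, Lemma \ref{lem:clock} gives $\|R^*\|\le\omega_1^{z^h\oplus\zeta}$ for every $h$. So $\|R^*\|\le\mu$. On the other hand, for comeager many $g$, no point of any $\prec_e^g$ has rank $\|R^*\|$. For such $g$ we have $\omega_1^{z^g\oplus\zeta}\le\|R^*\|$.
\end{proof}

The tree $T(R,p)$ reveals the height of $R$ when $|p|=\infty$. In our application this height will vary inside an equivalence class. We hide it by making Spoiler play against a clock.

\begin{prop}\label{prop:trees}
Let $(R_x)$ and $(R'_x)$ be Borel families of games, and put $\lambda(x)=\|R'_x\|^*$. For a position $p$ of $R_x$, let its \emph{cut stage} be $|p|_x$ if $|p|_x<\lambda(x)$, and $\infty$ otherwise. There are Borel maps $x\mapsto T_{x,p}\in2^{\omega\times\omega}$ such that the isomorphism type of $T_{x,p}$ depends only on $\lambda(x)$ and the cut stage of $p$, and determines the cut stage.
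\end{prop}

\begin{proof}
We omit $x$ from the notation. Add a position of stage $\infty$ to $(R')^*$ and apply Lemma \ref{lem:clock}. This gives a clock $\prec$ of height $\omega\cdot\lambda=\lambda$, with a distinguished point $i_\infty$ of rank $\infty$.

Define a game $R''$ whose positions are the points $i$ of the clock and the pairs $(p,i)$. At $i$ there is one move, whose replies are the predecessors of $i$, so $|i|=\rk(i)$. At $(p,i)$, Spoiler plays a move $m$ of $R$ and a point $i'\prec i$. Duplicator replies either with $i'$, or with $(p',i')$ for some $p'\in R(p,m)$. We claim that
\[
|(p,i)|=\begin{cases}|p|+1&\text{if }|p|<\min(\rk(i),\lambda),\\ \infty&\text{otherwise.}\end{cases}
\]

Suppose that $\alpha=|p|<\min(\rk(i),\lambda)$. Let Spoiler play $i'\prec i$ of rank $\alpha$, and a move $m$ all of whose replies have stage less than $\alpha$. By induction on $\alpha$, every reply in $R''$ has stage at most $\alpha$. So $|(p,i)|\le\alpha+1$.

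Conversely, we show by induction on $\gamma$ that $|(p,i)|=\gamma<\infty$ implies $|p|<\min(\rk(i),\lambda,\gamma)$. Take a move $(m,i')$ all of whose replies have stage less than $\gamma$. Then $\beta=\rk(i')$ is less than $\gamma$, $\lambda$ and $\rk(i)$. By the induction hypothesis, $|p'|<\beta$ for every $p'\in R(p,m)$. So $|p|\le\beta$, and the claim follows.

Thus $\|R''\|=\lambda$, and by Lemma \ref{lem:tree} we can take $T_{x,p}=T(R''_x,(p,i_\infty))$.
\end{proof}

\section{The Analysis of a Polish Metrization}

Fix a Polish metrization $d$ of an equivalence relation $E$ on a nonempty Polish space $X$, and a compatible metric $d_X\le1$ on $X$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Every $E$-class is a $G_\delta$ subset of its $d$-completion.
\item $d+d_X$ is a Polish metrization of $E$.
\item $d_2((a,b),(a',b'))=d(a,a')+d(b,b')$ is a Polish metrization of $E\times E$.
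\end{enumerate}
\end{lem}

\begin{proof}
(1) We describe a strategy for II in the strong Choquet game on a class. When I plays $(U_n,y_n)$, player II chooses a state $\sigma_n$ with center $y_n$, such that $\sigma_{n-1}\rhd\sigma_n$ if $n>0$, and such that the closed ball of radius $\rad(\sigma_n)$ around $y_n$ lies in $U_n$. Then II plays the corresponding open ball. The points $y_n$ converge, and their limit lies in every $U_n$. Now use Fact \ref{fact:choquet}.

(2) The metric $d+d_X$ is analytic, dominates $d$, and has the same topology. So the same maps $u_n$ and the same states work.

(3) Use the maps $(u_n,u_m)$. Use pairs of states, related coordinatewise, with the smaller of the two radii.
\end{proof}

\subsection{The Approximations}

For each $q\in\Qp$, fix a continuous map $e_q$ from $\omega^\omega$ onto $\{(a,b):d(a,b)<q\}$. Let $\vec q=(q_1,\dots,q_n)$ be a nonempty sequence in $\Qp$, and write $\sum\vec q$ for its sum. A \emph{$\vec q$-node of depth $k$} is a tuple $\nu=(s_1,\dots,s_n)$ of elements of $\omega^k$. It \emph{fits} the pair $(a,b)$ if there are points $a=z_0,z_1,\dots,z_n=b$ such that, for each $i$, the pair $(z_{i-1},z_i)$ is at distance less than $2^{-k}$ from the set $\{e_{q_i}(w):w\supseteq s_i\}$. Here $X^2$ carries the maximum metric obtained from $d_X$. The set of pairs that $\nu$ fits is open.

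Put $\nu'\prec_{a,b}\nu$ if $\nu'$ extends each coordinate of $\nu$ by one entry and fits $(a,b)$. The $\vec q$-node of depth $0$ is the \emph{$\vec q$-root}. Let $h(\vec q;a,b)$ be its rank under $\prec_{a,b}$.

\begin{defn}
$r_\alpha(a,b)=\inf\{\sum\vec q:h(\vec q;a,b)\ge\alpha\}$.
\end{defn}

The functions $r_\alpha$ are Borel and increase with $\alpha$. They need not be symmetric. By definition,
\begin{equation}\label{eq:r}
r_\alpha(a,b)\ge q\iff h(\vec q;a,b)<\alpha\text{ for all }\vec q\text{ with }\textstyle\sum\vec q<q.
\end{equation}

\begin{lem}\label{lem:r}
\begin{enumerate}
\item $r_\alpha\le d$.
\item $r_\alpha(a,a'')\le r_\alpha(a,a')+r_\alpha(a',a'')$.
\item If $h(\vec q;a,b)=\infty$, then $d(a,b)<\sum\vec q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $d(a,b)<q$, then $(a,b)=e_q(w)$ for some $w$. The initial segments of $w$ show that $h((q);a,b)=\infty$.

(2) Let $\nu$ and $\nu'$ have the same depth. If $\nu$ fits $(a,a')$ and $\nu'$ fits $(a',a'')$, then their concatenation fits $(a,a'')$. By induction, the rank of a concatenation is at least the smaller of the two ranks. Apply this to the roots.

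(3) An infinite descending sequence from the root determines $w_1,\dots,w_n\in\omega^\omega$. At depth $k$ we have points $z_0^k,\dots,z_n^k$, and by continuity $(z^k_{i-1},z^k_i)\to e_{q_i}(w_i)$. So the pairs $e_{q_i}(w_i)$ form a chain from $a$ to $b$.
\end{proof}

By (1) and (2), each $r_\alpha$ is finite and $d$-continuous on $C\times C$, for every class $C$.

\subsection{The Rank}

We need an ordinal by which the $r_\alpha$ have converged on a class. The relations $\prec_{a,b}$ do not provide an invariant one, because the ranks of their inner nodes depend on the exact points $a$ and $b$. The next proposition gives a game in which \emph{every} position expresses a $d$-open condition. Clause (4) of Definition \ref{def:metr} is what makes this possible.

\begin{prop}\label{prop:choquet}
Let $A\subseteq X$ be nonempty and analytic. There is a Borel family of games $(K_a)_{a\in X}$, and for each position $p$ a set $B_p\subseteq X$ and a number $\varepsilon_p\in\Qp$, such that:
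\begin{enumerate}
\item $|p|_a<\infty$ if and only if $d(a,B_p)>\varepsilon_p$.
\item For every $p$ and all sufficiently small $\eta\in\Qp$, there is $p'$ with $B_{p'}=B_p$ and $\varepsilon_{p'}=\varepsilon_p+\eta$.
\item For every $\varepsilon\in\Qp$, there is $p$ with $B_p=A$ and $\varepsilon_p=\varepsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix continuous maps $e'$ and $e''$ from $\omega^\omega$ onto the nonempty analytic sets
\begin{gather*}
\{(z,\sigma,\varepsilon)\in A\times S\times\Qp:d(z,c(\sigma))<\varepsilon\},\\
\{(\sigma,\sigma',\varepsilon)\in S\times S\times\Qp:\sigma\rhd\sigma'\text{ and }d(c(\sigma),c(\sigma'))<\varepsilon\}.
\end{gather*}
A \emph{run} of length $n\ge1$ is a tuple $(w_1,\dots,w_n)$ such that, for some $z$, $\sigma_i$ and $\varepsilon_i$,
\[
e'(w_1)=(z,\sigma_1,\varepsilon_1)\quad\text{and}\quad e''(w_i)=(\sigma_{i-1},\sigma_i,\varepsilon_i)\text{ for }1<i\le n.
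\]
Its \emph{points} are $b_0=z$ and $b_i=c(\sigma_i)$, its \emph{bounds} are the $\varepsilon_i$, and its \emph{radii} are the $\rad(\sigma_i)$. The runs of length $n$ form a closed set, on which these data are continuous.

A \emph{description} of length $n\ge1$ is a sequence $t=(s_i,\varepsilon_i,q_i)_{1\le i\le n}$, with $s_i\in\omega^{<\omega}$ and $\varepsilon_i,q_i\in\Qp$, which is \emph{realized} by some run. This means that $s_i\subseteq w_i$ for all $i$, and that the run has bounds $\varepsilon_i$ and radii $q_i$. The realizations of $t$ form a closed set. Let $B_t$ be the set of their last points, and let $q_t=q_n$. We also allow the empty description, with $B_t=A$ and $q_t=\infty$. A \emph{successor} of $t$ is a description of length $n+1$ which keeps the first $n$ bounds and radii, and properly extends each $s_i$.

The positions are the pairs $p=(t,\varepsilon)$ with $\varepsilon\in\Qp$ and $\varepsilon<q_t$. We set $B_p=B_t$ and $\varepsilon_p=\varepsilon$, so (2) and (3) hold. In $K_a$, Spoiler plays $\eta\in\Qp$. Duplicator replies with a position $(t',\varepsilon')$ such that:
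\begin{itemize}
\item $t'$ is a successor of $t$ whose last bound is at most $\varepsilon+\eta$;
\item $\varepsilon'\le\eta$;
\item $d_X(a,b)\le\eta$ for all $b\in B_{t'}$.
\end{itemize}
Only the last condition involves $a$, and it is closed in $a$. So the family is Borel.

Suppose that $d(a,B_t)\le\varepsilon$, and let Spoiler play $\eta$. There is $b\in B_t$ with $d(b,a)<\min(\varepsilon+\eta,q_t)$. If $t$ is nonempty, take a realization with last point $b$. By clause (4b), it extends to a run with last point $a$ and last bound $\varepsilon+\eta$. If $t$ is empty, clause (4a) gives such a run of length $1$ with $b_0=b$. Sufficiently long initial segments of this run give a successor $t'$ such that $a\in B_{t'}$ and, by continuity, $B_{t'}$ lies within $d_X$-distance $\eta$ of $a$. For small $\varepsilon'$, the position $(t',\varepsilon')$ is a reply, and $d(a,B_{t'})=0\le\varepsilon'$. So Duplicator can always stay among the positions with $d(a,B_t)\le\varepsilon$, and these have stage $\infty$.

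Conversely, suppose that $(t,\varepsilon)$ has stage $\infty$, where $t$ has length $n$, and let $\eta\in\Qp$. Let Spoiler play $\eta_k=2^{-k}\eta$ in round $k\ge1$, and let Duplicator reply with positions $(t_k,\varepsilon'_k)$ of stage $\infty$. Put $t_0=t$. The finite sequences in the $t_k$ converge to $w_1,w_2,\dots\in\omega^\omega$. For $n+k\ge1$, the tuple $(w_1,\dots,w_{n+k})$ is a limit of initial parts of realizations of the $t_l$, $l\ge k$. Hence it realizes $t_k$.

We obtain states $\sigma_1\rhd\sigma_2\rhd\cdots$ and points $b_0,b_1,\dots$ with $b_{n+k}\in B_{t_k}$ for all $k\ge0$. They satisfy
\[
d(b_n,b_{n+1})<\varepsilon+\eta_1,\qquad d(b_{n+k},b_{n+k+1})<\eta_k+\eta_{k+1}\quad(k\ge1).
\]
By clause (4c), the $b_i$ converge in $d$. They converge to $a$ in $X$, because $d_X(a,b_{n+k})\le\eta_k$. By clause (2), their $d$-limit is $a$. Therefore $d(a,B_t)\le d(b_n,a)\le\varepsilon+2\eta$. As $\eta$ was arbitrary, $d(a,B_t)\le\varepsilon$.
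\end{proof}

Apply Proposition \ref{prop:choquet} to the metrization $d_2$ of $E\times E$, with $A$ the diagonal of $X^2$. Note that $d_2((a,b),A)=d(a,b)$. We obtain games $K_{\bar a}$ for $\bar a\in X^2$.

Now fix a real $\zeta$ such that $X$ is recursively presented in $\zeta$, the set $\{(a,b,q):d(a,b)<q\}$ is $\Sigma^1_1(\zeta)$, and the families $(u_n)$, $(\prec_{a,b})$ and $(K_{\bar a})$ are $\Delta^1_1(\zeta)$. Admissibility will refer to this $\zeta$.

\begin{defn}
Let $R'_x$ be the disjoint union of the games $K_{(u_n(x),u_m(x))}$, for $n,m\in\omega$. The \emph{rank} of $x$ is $\lambda(x)=\|R'_x\|^*$.
\end{defn}

The height of $R'_x$ depends on the dense sequence. The next lemma shows that the dependence disappears after rounding.

\begin{lem}\label{lem:inv}
Let $\bar a\in[x]_E\times[x]_E$. Then every position of $K_{\bar a}$ has stage less than $\lambda(x)$ or equal to $\infty$.
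\end{lem}

\begin{proof}
Choose $w\ge_T\zeta$ with $\omega_1^w=\lambda(x)$. Suppose that $|p|_{\bar a}<\infty$, so that $d_2(\bar a,B_p)>\varepsilon_p$. Choose $\eta\in\Qp$ so small that $d_2(\bar a,B_p)>\varepsilon_p+2\eta$ and that there is a position $p'$ as in Proposition \ref{prop:choquet}(2). Choose $\bar b=(u_n(x),u_m(x))$ with $d_2(\bar a,\bar b)<\eta$.

Then $d_2(\bar b,B_p)>\varepsilon_p+\eta$. So $|p'|_{\bar b}<\infty$, and hence $|p'|_{\bar b}<\|R'_x\|\le\omega_1^w$. By Lemma \ref{lem:bound}, $\bar b$ belongs to a $\Sigma^1_1(w)$ set $Y$ on which $d_2(\cdot,B_p)>\varepsilon_p+\eta$. The set
\[
Y'=\{\bar a':d_2(\bar a',\bar b')<\eta\text{ for some }\bar b'\in Y\}
\]
is $\Sigma^1_1(w)$ and contains $\bar a$. On $Y'$ we have $d_2(\cdot,B_p)>\varepsilon_p$, which means that $p$ has stage less than $\infty$. By Lemma \ref{lem:bound} again, $|p|_{\bar a}<\omega_1^w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analysis-intro}]
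If $xEy$, then Lemma \ref{lem:inv} gives $\|R'_y\|\le\lambda(x)$, and so $\lambda(y)\le\lambda(x)$. By symmetry, $\lambda$ is invariant. Since $R'_x$ is $\Delta^1_1(x\oplus\zeta)$, Lemma \ref{lem:clock} gives $\lambda(x)\le\omega_1^{x\oplus\zeta}$.

Let $a,b\in[x]_E$, and let $q\in\Qp$ be less than $d(a,b)$. It remains to find $\alpha<\lambda(x)$ with $r_\alpha(a,b)\ge q$. Choose $w\ge_T\zeta$ with $\omega_1^w=\lambda(x)$. Apply Lemmas \ref{lem:inv} and \ref{lem:bound} to a position with $B_p=A$ and $\varepsilon_p=q$. They show that $(a,b)$ belongs to a $\Sigma^1_1(w)$ set $Y$ on which $d>q$.

For $(a',b')\in X^2$, consider the relation $\prec_{a',b'}$ with one new point on top, whose predecessors are the $\vec q$-roots with $\sum\vec q<q$. By Lemma \ref{lem:r}(3), the new point has rank less than $\infty$ whenever $(a',b')\in Y$. By Lemma \ref{lem:bound}, its rank $\alpha$ at $(a,b)$ is less than $\omega_1^w$. By \eqref{eq:r}, $r_\alpha(a,b)\ge q$.
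\end{proof}

In particular, $r_\alpha=d$ on $[x]_E$ for all $\alpha\ge\lambda(x)$.

\section{From the Analysis to an Orbit}

\subsection{Increasing Sequences of Closed Sets}

Let a Polish group $H$ act continuously on a nonempty compact metric space $Z$ and on a Polish space $Y$. Fix nonempty open sets $O_n\subseteq Z$ whose diameters tend to $0$, such that every point of $Z$ lies in $O_n$ for infinitely many $n$. For an increasing sequence $\mathcal A=(A_\alpha)_{\alpha<\omega_1}$ of closed subsets of $Z$, let $\st_{\mathcal A}(n)$ be the least $\alpha$ such that $O_n$ meets $A_\alpha$, or $\infty$ if there is none.

\begin{lem}\label{lem:group}
There is a Polish group $\Gamma$ with a continuous homomorphism $\gamma\mapsto(h_\gamma,\pi_\gamma)$ into $H\times S_\infty$, such that for all such sequences $\mathcal A,\mathcal A'$ and all $h\in H$ the following are equivalent:
\begin{enumerate}
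\item $h\cdot A_\alpha=A'_\alpha$ for all $\alpha$.
\item There is $\gamma\in\Gamma$ with $h_\gamma=h$ and $\st_{\mathcal A}(n)=\st_{\mathcal A'}(\pi_\gamma(n))$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $z_n\in O_n$, and consider the compact space
\[
Z^+=(Z\times\{0\})\cup\{(z_n,2^{-n}):n\in\omega\}.
\]
Let $\Gamma$ be the closed subgroup of $H\times\Homeo(Z^+)$ consisting of the pairs $(h,k)$ with $k(z,0)=(h\cdot z,0)$ for all $z\in Z$. Such a $k$ permutes the isolated points $(z_n,2^{-n})$, which defines the homomorphism. By compactness, a pair $(h,\pi)$ is in its range if and only if
\begin{equation}\label{eq:close}
\operatorname{dist}(h\cdot z_n,z_{\pi(n)})\to0.
\end{equation}

$(2)\Rightarrow(1)$: The set $A_\alpha$ consists exactly of the limits of subsequences of $(z_n:\st_{\mathcal A}(n)\le\alpha)$, and likewise for $A'_\alpha$. Now use \eqref{eq:close}.

$(1)\Rightarrow(2)$: Put $A_\infty=Z$. For $\alpha<\omega_1$ or $\alpha=\infty$, let
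\[
D_\alpha=A_\alpha\setminus\overline{\textstyle\bigcup_{\beta<\alpha}A_\beta},
\]
and define $D'_\alpha$ in the same way. Then $h\cdot D_\alpha=D'_\alpha$. If $\st_{\mathcal A}(n)=\alpha$, then $O_n$ meets $D_\alpha$. If $z\in D_\alpha$, then $z\in O_n$ for infinitely many $n$ with $\st_{\mathcal A}(n)=\alpha$. The same holds for $\mathcal A'$.

Consequently, for every $n$ there are infinitely many $m$ such that $\st_{\mathcal A}(n)=\st_{\mathcal A'}(m)$ and $h\cdot O_n$ meets $O_m$. Likewise, for every $m$ there are infinitely many such $n$. A back and forth construction gives $\pi\in S_\infty$ such that every pair $(n,\pi(n))$ has these two properties. The diameters of $h\cdot O_n$ and $O_{\pi(n)}$ tend to $0$, so \eqref{eq:close} holds.
\end{proof}

The Polish group $S_\infty^\omega\rtimes\Gamma$ acts continuously on $Y\times(2^{\omega\times\omega})^\omega$. Here $\gamma$ acts on $Y$ by $h_\gamma$ and permutes the other coordinates by $\pi_\gamma$, while $S_\infty^\omega$ acts on those coordinates by the logic action. Let $F$ be the orbit equivalence relation. Thus
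\begin{equation}\label{eq:F}
(y,(T_n))\,F\,(y',(T'_n))\iff\exists\gamma\in\Gamma\ \big(h_\gamma\cdot y=y'\text{ and }T_n\cong T'_{\pi_\gamma(n)}\text{ for all }n\big).
\end{equation}

\subsection{Lipschitz Functions}

From now on
\[
H=\Homeo(\II),\qquad Z=\II\times\II\times[-1,1],\qquad Y=\II^\omega.
\]
The group $H$ acts diagonally on the copies of $\II$, and trivially on $[-1,1]$.

A \emph{gauge} is a function $s:\omega\times\omega\to[0,\infty)$ which vanishes on the diagonal and satisfies the triangle inequality. We associate with it the closed sets
\begin{align*}
L(s)&=\{f\in[0,1]^\omega:f(n)-f(m)\le s(n,m)\text{ for all }n,m\},\\
A(s)&=\{(f,g,t)\in L(s)\times L(s)\times[-1,1]:f\le g+t\}\subseteq Z.
\end{align*}
Let $O\subseteq Z$ be open. A finite set $W\subseteq\omega\times\omega\times\Qp$ is \emph{sufficient for $O$} if $O$ meets $A(s')$ for every gauge $s'$ that satisfies $s'(n,m)\ge q$ for all $(n,m,q)\in W$.

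\begin{lem}\label{lem:suff}
If $O$ meets $A(s)$, then there is $W$, sufficient for $O$, such that $s(n,m)>q$ for all $(n,m,q)\in W$.
\end{lem}

\begin{proof}
Let $(f,g,t)\in O\cap A(s)$. Choose $N\in\omega$ and $0<\kappa<1$ such that $(f',g',\kappa t)\in O$ whenever $f',g'\in[0,1]^\omega$ agree with $\kappa f$ and $\kappa g$ on $\{0,\dots,N\}$. For all $n,m\le N$ with $s(n,m)>0$, put into $W$ a triple $(n,m,q)$ with $\kappa s(n,m)\le q<s(n,m)$.

Suppose that $s'$ satisfies the lower bounds in $W$. Then $\kappa s\le s'$ on $\{0,\dots,N\}^2$. Use McShane's extension formula
\[
f'(k)=\min\Big(\max_{n\le N}\kappa f(n),\ \min_{n\le N}\big(\kappa f(n)+s'(k,n)\big)\Big),
\]
and define $g'$ from $g$ in the same way. Then $f',g'\in L(s')$, they agree with $\kappa f$ and $\kappa g$ up to $N$, and $f'\le g'+\kappa t$. So $O$ meets $A(s')$.
\end{proof}

For a metric space $C$, let $\Lip(C)$ be the set of $1$-Lipschitz functions from $C$ to $[0,1]$. It is compact in the topology of pointwise convergence. Let $\widehat C$ be the completion of $C$. Every $f\in\Lip(C)$ extends to $\widehat C$, and
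\begin{equation}\label{eq:dual}
\min(1,d(a,b))=\sup\{f(a)-f(b):f\in\Lip(C)\}\qquad(a,b\in\widehat C).
\end{equation}

\begin{lem}\label{lem:dual}
Let $\Theta:\Lip(C)\to\Lip(C')$ be a bijection such that $\Theta0=0$ and $\sup(\Theta f-\Theta g)=\sup(f-g)$ for all $f,g$. Then there is a homeomorphism $\theta:\widehat C\to\widehat{C'}$ such that $(\Theta f)(\theta(a))=f(a)$ for all $f$ and $a$.
\end{lem}

\begin{proof}
Comparing with $0$, we see that $\Theta$ preserves the supremum and the infimum of each function. Let $a\in\widehat C$ and $\eta>0$. Put $f_a=\min(1,d(a,\cdot))$ and $f^a=1-f_a$. For every $f\in\Lip(C)$,
\[
\sup(f-f_a)=f(a)\quad\text{and}\quad\sup(f^a-f)=1-f(a).
\]
Since $\inf f_a=0$ and $\sup f^a=1$, there are $b,b'\in C'$ with $(\Theta f_a)(b)<\eta$ and $(\Theta f^a)(b')>1-\eta$. It follows that, for every $f$,
\[
(\Theta f)(b)<f(a)+\eta\quad\text{and}\quad(\Theta f)(b')>f(a)-\eta.
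\]
As $\Theta$ is onto, \eqref{eq:dual} gives $\min(1,d(b,b'))\le2\eta$. Hence $|(\Theta f)(b)-f(a)|\le3\eta$ for every $f$.

By \eqref{eq:dual}, the points $b$ obtained in this way converge as $\eta\to0$. Their limit $\theta(a)$ is the unique point at which $\Theta f$ takes the value $f(a)$ for every $f$. By \eqref{eq:dual} again, $\theta$ preserves $\min(1,d)$. The same construction for $\Theta^{-1}$ gives its inverse.
\end{proof}

\subsection{The Reduction}

We can now prove the first half of Theorem \ref{thm:main}.

\begin{thm}\label{thm:reduction}
If $E$ has a Polish metrization, then $E$ is Borel reducible to the orbit equivalence relation $F$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:basic}(2) we may assume that $d\ge d_X$. We use the notation of Section 4. Let $\varphi_0=0$, and let $\varphi_1,\varphi_2,\dots$ be the $d_X$-distances to the points of a countable dense subset of $X$. These functions are continuous, take values in $[0,1]$, are $1$-Lipschitz for $d$, and separate the points of $X$.

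For $x\in X$, define gauges
\[
s^x_\alpha(n,m)=r_\alpha(u_n(x),u_m(x)),\qquad s^x(n,m)=d(u_n(x),u_m(x)).
\]
Let $\mathcal A^x$ be the sequence of the sets $A^x_\alpha=A(s^x_\alpha)$, and write $\st_x$ for $\st_{\mathcal A^x}$. Then $A^x_\alpha=A(s^x)$ for $\alpha\ge\lambda(x)$. By Lemma \ref{lem:suff} and Theorem \ref{thm:analysis-intro}, an open set that meets $A(s^x)$ already meets $A^x_\alpha$ for some $\alpha<\lambda(x)$. Hence every $\st_x(k)$ is less than $\lambda(x)$ or equal to $\infty$.

Next we define a Borel family of games $R_x$. For each pair $(n,m)$, the game contains a copy of the relation $\prec_{u_n(x),u_m(x)}$. It has one further position $p_k$ for each $k\in\omega$. At $p_k$, Spoiler plays a set $W$ which is sufficient for $O_k$. Duplicator chooses $(n,m,q)\in W$ and $\vec q$ with $\sum\vec q<q$, and replies with the $\vec q$-root in the copy indexed by $(n,m)$.

By \eqref{eq:r}, $|p_k|_x\le\alpha$ if and only if some $W$ sufficient for $O_k$ satisfies $s^x_\alpha(n,m)\ge q$ for all $(n,m,q)\in W$. By Lemma \ref{lem:suff}, this says that $O_k$ meets $A^x_\alpha$. So $|p_k|_x=\st_x(k)$. Apply Proposition \ref{prop:trees} to $R_x$ and $R'_x$. We obtain trees $T_{x,k}$, Borel in $x$, whose isomorphism types depend only on $\lambda(x)$ and $\st_x(k)$, and determine $\st_x(k)$.

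Let $C=[x]_E$, with the metric $d$, and define
\[
\iota_x:\Lip(C)\to[0,1]^\omega,\qquad\iota_x(f)=(f(u_n(x)))_{n\in\omega}.
\]
Since the points $u_n(x)$ are dense in $C$, this is a homeomorphism onto $L(s^x)$. Since $r_\alpha$ is continuous on $C\times C$, we have
\begin{equation}\label{eq:canon}
\begin{split}
A^x_\alpha=\{(\iota_xf,\iota_xg,t):{}&f,g\in\Lip(C),\ t\in[-1,1],\ f\le g+t,\\
&\max(f(a)-f(b),\,g(a)-g(b))\le r_\alpha(a,b)\text{ for all }a,b\in C\}.
\end{split}
\end{equation}
Put $y_x=(\iota_x(\varphi_i|_C))_{i\in\omega}\in Y$. We claim that the Borel map
\[
\Phi(x)=(y_x,(T_{x,k})_{k\in\omega})
\]
is a reduction of $E$ to $F$.

Suppose that $xEx'$. By Fact \ref{fact:zset}, the homeomorphism $\iota_{x'}\circ\iota_x^{-1}$ extends to some $h\in H$. Then $h\cdot y_x=y_{x'}$, and by \eqref{eq:canon}, $h\cdot A^x_\alpha=A^{x'}_\alpha$ for all $\alpha$. Lemma \ref{lem:group} gives $\gamma$ with $h_\gamma=h$ and $\st_x(k)=\st_{x'}(\pi_\gamma(k))$ for all $k$. The rank is invariant, so $\lambda(x)=\lambda(x')$, and therefore $T_{x,k}\cong T_{x',\pi_\gamma(k)}$ for all $k$. By \eqref{eq:F}, $\Phi(x)\,F\,\Phi(x')$.

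Conversely, suppose that $\gamma$ witnesses $\Phi(x)\,F\,\Phi(x')$ as in \eqref{eq:F}. Put $h=h_\gamma$ and $C'=[x']_E$. Then $\st_x(k)=\st_{x'}(\pi_\gamma(k))$ for all $k$. By Lemma \ref{lem:group}, applied with large $\alpha$, $h\cdot A(s^x)=A(s^{x'})$. In particular $h$ maps $L(s^x)$ onto $L(s^{x'})$, so
\[
\Theta=\iota_{x'}^{-1}\circ h\circ\iota_x
\]
is a bijection from $\Lip(C)$ onto $\Lip(C')$. It preserves $\sup(f-g)$, since this is the least $t\in[-1,1]$ with $f\le g+t$. From $h\cdot y_x=y_{x'}$ we get $\Theta(\varphi_i|_C)=\varphi_i|_{C'}$ for all $i$, and in particular $\Theta0=0$.

Let $\theta:\widehat C\to\widehat{C'}$ be given by Lemma \ref{lem:dual}. By Lemma \ref{lem:basic}(1), both $\theta(C)$ and $C'$ are dense $G_\delta$ subsets of $\widehat{C'}$. So there is $a\in C$ with $\theta(a)\in C'$. Then $\varphi_i(\theta(a))=\varphi_i(a)$ for all $i$, and hence $\theta(a)=a$. The classes $C$ and $C'$ meet, so $xEx'$.
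\end{proof}

\section{Orbit Pseudometrics}

It remains to find Polish metrizations for the relations we started with.

\begin{prop}\label{prop:ctr}
If $\rho$ is a CTR orbit pseudometric, then $E_\rho$ has a Polish metrization.
\end{prop}

\begin{proof}
Let $G$, $X$ and $\partial$ be as in Definition \ref{def:ctr}. Let $\ell(g)$ be the distance from $g$ to $1$ in a compatible right-invariant metric on $G$. Then $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. Let $D$ be a compatible complete metric on $G$. Put
\[
d_0(x,y)=\inf_{h\in G}\big(\partial(h\cdot x,y)+\ell(h)\big).
\]
Since $\partial$ is invariant, $d_0$ is a pseudometric. Let $d(x,y)=d_0(x,y)$ if $xE_\rho y$, and $d(x,y)=\infty$ otherwise. Then $d$ is finite exactly on $E_\rho$. The relation $E_\rho$ and the sets $\{d_0<q\}$ are analytic, so clause (1) of Definition \ref{def:metr} holds.

If $d(x_n,x)\to0$, then there are $h_n\to1$ with $\partial(h_n\cdot x_n,x)\to0$. So $h_n\cdot x_n\to x$ in $X$, and hence $x_n\to x$. This proves clause (2), and also shows that $d$ is a metric.

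Let $(g_n)$ be dense in $G$, and put $u_n(x)=g_n\cdot x$. If $xE_\rho y$ and $\varepsilon>0$, choose $g$ with $\partial(g\cdot x,y)<\varepsilon$, and then $n$ with $\ell(gg_n^{-1})<\varepsilon$. We get $d(u_n(x),y)<2\varepsilon$. This proves clause (3).

For clause (4), let $S$ be the closed set of all $(x,g,n,q)\in X\times G\times\omega\times\Qp$ such that $q\le2^{-n}$, and $D(hg,g)\le2^{-n}$ whenever $\ell(h)<q$. The center is $x$ and the radius is $q$. For given $x$, $g$ and $n$, every sufficiently small $q$ yields a state. Put $(x,g,n,q)\rhd(x',g',n',q')$ if
\[
n'=n+1,\qquad xE_\rho x',\qquad\partial(h\cdot x,x')+\ell(h)<q\quad\text{for }h=g'g^{-1}.
\]
This relation is analytic, and (4a) and (4b) are immediate.

For (4c), let $(x_k,f_k,n_k,q_k)$ be a $\rhd$-descending sequence. Then $D(f_{k+1},f_k)\le2^{-k}$, so $f_k$ converges to some $f\in G$. The points $y_k=f_k^{-1}\cdot x_k$ satisfy
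\[
\partial(y_k,y_{k+1})=\partial(f_{k+1}f_k^{-1}\cdot x_k,x_{k+1})<2^{-k},
\]
so they converge in $\partial$ to some $y$. For $x=f\cdot y$ we have
\[
d_0(x_k,x)\le\partial(y_k,y)+\ell(ff_k^{-1})\to0.
\]
Moreover $\rho(x_0,x)=\rho(x_k,x)\le d_0(x_k,x)$ for all $k$. So $x$ lies in the class of the $x_k$, and $d(x_k,x)\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ctr} and \ref{thm:main}]
Theorem \ref{thm:ctr} follows from Proposition \ref{prop:ctr} and Theorem \ref{thm:reduction}. For the converse in Theorem \ref{thm:main}, apply Proposition \ref{prop:ctr} with the discrete metric $\partial$.
\end{proof}

Since orbits are Borel, we obtain:

\begin{cor}
For every CTR orbit pseudometric $\rho$, all classes of $E_\rho$ are Borel.
\end{cor}

Together with \cite{KL}, Theorem \ref{thm:ctr} also recovers the result of \cite{CDK1} on $E_1$. The Gromov--Hausdorff distance is bireducible with a CTR orbit pseudometric \cite{CDK1}, and so are the Kadets, Banach--Mazur and Lipschitz distances \cite{CDK2}. Hence their zero relations are special cases of Theorem \ref{thm:ctr}. In these cases $\partial$ can be taken lower semicontinuous. The following is a typical case in which $\partial$ is given instead by an existential quantifier.

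\begin{example}
Call two contractions on a separable Hilbert space \emph{almost unitarily similar} if they are similar through operators $W$ with $\|W\|\,\|W^{-1}\|$ arbitrarily close to $1$. This relation is Borel reducible to an orbit equivalence relation.

To see this, let the unitary group act by conjugation on the contractions, with the weak operator topology. For an invertible operator $V$, put
\[
N(V)=\inf\{\|A_1\|+\dots+\|A_n\|:V=e^{A_1}\cdots e^{A_n}\},
\]
and let $\partial(T,T')=\inf\{N(V):T'=VTV^{-1}\}$. We have $\|V^{\pm1}-1\|\le e^{N(V)}-1$, and $N(V)\to0$ as $\|V-1\|\to0$. It follows that $\partial$ is a metric finer than the norm. It is complete, because products $V_n\cdots V_1$ with $\sum N(V_n)<\infty$ converge in norm to an invertible operator. It is also invariant and analytic. By polar decomposition, $E_\rho$ is almost unitary similarity.
\end{example}

We close by showing that the uniformity in clause (4) cannot be dropped. The obstruction is the Nadel bound of Theorem \ref{thm:drucker}.

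\begin{example}\label{ex:sharp}
There is a metric which satisfies clauses (1)--(3) of Definition \ref{def:metr} and makes every class Polish, but whose equivalence relation is not Borel reducible to an orbit equivalence relation.

Write $\mathcal O^v$ for the hyperjump of $v\in2^\omega$, and let $J(v)=\mathcal O^v\oplus\mathcal O^{\mathcal O^v}$. The graph of $J$ is $\Pi^1_1$. Let $M_v$ be the set of finite modifications of $J(v)$. On $2^\omega\times2^\omega$, define the distance between distinct points $(v,z)$ and $(v,z')$ to be the usual distance of $z$ and $z'$ (at most $1$) if $z,z'\notin M_v$, and to be $1$ if $z,z'\in M_v$. All other pairs of distinct points are at distance $\infty$.

This metric is analytic and refines the topology. The finite modifications of $z$ provide the maps $u_n$. Each class is either countable and discrete, or a cocountable subspace of $2^\omega$, so it is Polish.

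Suppose that $f$ is a Borel reduction to the orbit equivalence relation of a Polish $G$-space. Choose $v$ such that this space and the action are recursively presented in $v$, and $f$ is $\Delta^1_1(v)$. Let $y=f(v,0^\omega)$. By Theorem \ref{thm:drucker}, $G\cdot y$ is the $\equiv_\alpha$-class of $y$ for some $\alpha<\omega_1^v+\omega$. Since $\mathcal O^v$ computes a well-ordering of type $\alpha$, this class is $\Delta^1_1(\mathcal O^v)$. So
\[
M_v=\{z:f(v,z)\notin G\cdot y\}
\]
is a countable $\Delta^1_1(\mathcal O^v)$ set, and all its elements are hyperarithmetic in $\mathcal O^v$. But $J(v)\in M_v$ computes $\mathcal O^{\mathcal O^v}$, a contradiction.
\end{example}

\begin{rem}
We do not know whether clause (3) can be weakened to separability of the classes. Our results also say nothing about the uniform distance between Banach spaces, which is considered in \cite{CDK1} and which we do not know to be reducible to a CTR orbit pseudometric.
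\end{rem}

\begin{thebibliography}{99}

\bibitem{BK} H. Becker and A. S. Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

\bibitem{BDNT} I. Ben Yaacov, M. Doucha, A. Nies and T. Tsankov, \emph{Metric Scott analysis}, Adv. Math. 318 (2017), 46--87.

\bibitem{Bu} J. P. Burgess, \emph{A reflection phenomenon in descriptive set theory}, Fund. Math. 104 (1979), 127--139.

\bibitem{CKM} W. Calvert, J. F. Knight and J. Millar, \emph{Computable trees of Scott rank $\omega_1^{CK}$, and computable approximation}, J. Symbolic Logic 71 (2006), 283--298.

\bibitem{Cha} T. A. Chapman, \emph{Lectures on Hilbert cube manifolds}, CBMS Regional Conference Series in Mathematics 28, Amer. Math. Soc., 1976.

\bibitem{Ch1} R. Chen, \emph{Representing Polish groupoids via metric structures}, arXiv preprint, 2019.

\bibitem{Ch2} R. Chen, \emph{Componentwise Polish groupoids and equivalence relations}, arXiv preprint, 2025.

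\bibitem{CDK1} M. C\'uth, M. Doucha and O. Kurka, \emph{Complexity of distances: Theory of generalized analytic equivalence relations}, arXiv:1804.11164.

\bibitem{CDK2} M. C\'uth, M. Doucha and O. Kurka, \emph{Complexity of distances: Reductions of distances between metric and Banach spaces}, arXiv:2004.11752.

\bibitem{Dr} O. Drucker, \emph{Hjorth analysis of general Polish group actions}, arXiv preprint, 2015.

\bibitem{FFH} E. Fokina, S.-D. Friedman, V. Harizanov, J. F. Knight, C. McCoy and A. Montalb\'an, \emph{Isomorphism relations on computable structures}, J. Symbolic Logic 77 (2012), 122--132.

\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KL} A. S. Kechris and A. Louveau, \emph{The classification of hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. 10 (1997), 215--242.

\bibitem{Ku} O. Kurka, \emph{Orbit pseudometrics and a universality property of the Gromov--Hausdorff distance}, arXiv:2204.08375.

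\bibitem{Mo} Y. N. Moschovakis, \emph{Descriptive set theory}, second edition, Mathematical Surveys and Monographs 155, Amer. Math. Soc., 2009.

\bibitem{Sa} R. L. Sami, \emph{Polish group actions and the Vaught conjecture}, Trans. Amer. Math. Soc. 341 (1994), 335--353.

\bibitem{Zi} J. Zielinski, \emph{The complexity of the homeomorphism relation between compact metric spaces}, Adv. Math. 291 (2016), 635--645.

\end{thebibliography}

\end{document}
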